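\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\newtheorem{thm}{\bf Theorem}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{prop}[thm]{\bf Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathsf K}
\newcommand{\mmse}{\mathsf{mmse}}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\FW}{\mathrm{FW}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ch}{\mathrm{ch}}

\title{\LARGE\bf The Distortion-Rate Function of Gaussian Sums\\
Computed over Cascades and Trees at Low Distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a sum of Gaussian sources that are spread over a network. Each node merges its own observation with the messages it receives, and sends one message of limited rate toward a sink. Even for two sources in cascade, only bounds on the tradeoff between the rates and the mean squared error have been known. We find this tradeoff in closed form whenever the distortion is below an explicit threshold. The result covers independent sources on an arbitrary tree, and two sources of arbitrary correlation in cascade. In both cases it is exactly optimal, and not only in the high resolution limit, for each node to estimate its partial sum and compress the estimate as if it were Gaussian. For example, with independent sources of unit variance, the whole rate region of every tree is determined for all distortions below $2/3$. We then analyze a relay that forwards its incoming message unchanged, and prove that for two independent sources this is exactly optimal in a complementary range of rates. The rates outside these ranges remain open.
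\end{abstract}

\section{Introduction}
Sums and averages are the statistics most often requested from a sensor network, and they are the elementary step of distributed optimization and consensus. When the data reach their destination over several hops, each node can add its own measurement to what it has received and pass on only a partial sum. If the links have limited rate, each partial sum must be quantized, and the errors accumulate. This paper concerns the smallest mean squared error (MSE) that such a network can attain.

The simplest instance is the \emph{cascade} of Fig.~\ref{fig:cascade}, studied by Cuff, Su and El~Gamal \cite{CSE}; see also \cite[Ch.~21]{EK}. A first node describes a Gaussian source $X$ to a relay at rate $R_1$. The relay observes a second source $Y$ and sends a message at rate $R_2$ to a sink, which wants $X+Y$. Two strategies are natural. Under \emph{recompression} (RC), the relay estimates the sum and quantizes the estimate. Under \emph{forwarding} (FW), it passes on the first message and appends a description of $Y$. Each strategy beats the other for some rates, and whether either is optimal was left open.

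\begin{figure}[h]
\centering
\begin{tikzpicture}[>=latex,blk/.style={draw,thick,minimum height=0.8cm,minimum width=1.4cm}]
\node (x) at (0,0) {$X$};
\node[blk] (e) at (1.8,0) {Enc.};
\node[blk] (r) at (4.8,0) {Relay};
\node[blk] (d) at (7.8,0) {Sink};
\node (y) at (4.8,1.1) {$Y$};
\node (z) at (10,0) {$\widehat{X+Y}$};
\draw[->] (x)--(e); \draw[->] (y)--(r); \draw[->] (d)--(z);
\draw[->] (e)--node[above]{$R_1$}(r);
\draw[->] (r)--node[above]{$R_2$}(d);
\end{tikzpicture}
\caption{\label{fig:cascade}Computing a sum over a cascade.}
\end{figure}

The relay does not observe the quantity it must describe, so it faces an \emph{indirect} source coding problem. Kipnis, Goldsmith and Eldar \cite{KGE} solved a problem of this type for the sampled Wiener process. They wrote the distortion as an estimation error plus the distortion-rate function (DRF) of the estimator, and identified the estimator and its error as a linear interpolation and a Brownian bridge. We follow the same \emph{estimate-and-compress} route. The new difficulty is that our estimator is not Gaussian. Its law is shaped by the upstream codes, which could be designed to make it easy to compress. This is how forwarding gains.

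We show that such shaping has a price upstream. To measure the price, we join the estimator to a Gaussian vector by a linear interpolation with a Brownian bridge added, and track relative entropy along this path. The estimator can be far from Gaussian only if an upstream quantization error is far from Gaussian, and the latter wastes rate. At low distortion the waste always outweighs the gain.

\subsection{Contributions}
We determine the minimal distortion $D(R)$ at a rate vector $R$ in three cases.
\begin{itemize}
\item[(1)] \emph{Independent sources on a tree} (Theorem~\ref{thm:tree}). With $\sigma_v^2$ the variance at node $v$,
\[
D(R)=\sum_v\sigma_v^2\Big(1-\prod_{u}\big(1-e^{-2R_u}\big)\Big),
\]
where the product runs over the links from $v$ to the sink. This holds whenever the right side is at most a threshold $D_0$, which is at least half the smallest variance of a relay.
\item[(2)] \emph{Two correlated sources in cascade} (Theorem~\ref{thm:corr}). For every correlation coefficient in $(-1,1)$, RC is optimal below an explicit distortion.
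\item[(3)] \emph{Two independent sources with a coarse first link} (Theorem~\ref{thm:fw}). FW is optimal in an explicit range of rates.
\end{itemize}
In cases (1) and (2) we obtain the entire rate region at every distortion below the threshold. All converses hold at every blocklength. We do not determine $D(R)$ for all rates; Section~\ref{sec:concl} lists what is left.

\subsection{Related Works}
The two strategies, and the rate at which their performance curves cross, are due to \cite{CSE}, whose bounds locate the minimal sum rate of the cascade to within one bit. Su and El~Gamal \cite{SE} gave cut-set bounds for lossy averaging in networks. The closest work is that of Yang, Grover and Kar \cite{YGK} on independent sources over trees. They proved the accumulation identity \eqref{eq:acc} below, and gave inner and outer bounds that differ by $O(\sqrt D)$ as $D\to0$. Theorem~\ref{thm:tree} closes this gap exactly. To our knowledge, no earlier converse matches RC or FW on an open set of finite rates.

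The separation of estimation from compression goes back to \cite{DT,WoZi}. Our interpolation has the marginals of the F\"ollmer process \cite{Fol}, which Lehec \cite{Leh} used to prove entropy inequalities, and the continuity of entropy under Gaussian smoothing was exploited for converses in \cite{PW}. The exact results of \cite{WTV,TVW} concern Gaussian encoders that reach the decoder directly, so that no message is encoded twice.

Section~\ref{sec:form} states the problem, and Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:main} proves the optimality of RC, Section~\ref{sec:fw} treats FW, and Section~\ref{sec:concl} concludes.

\section{Problem Formulation}\label{sec:form}
Rates are in nats. Each source is a vector of $n$ i.i.d.\ centered Gaussian symbols. For random vectors in $\mathbb R^n$ we write
\[
\langle U,V\rangle=\tfrac1n\E[U\cdot V],\qquad \|U\|^2=\langle U,U\rangle,\qquad
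\mmse(U|M)=\|U-\E[U|M]\|^2 .
\]
Differential entropy $h$ and mutual information $I$ are also divided by $n$.

\subsubsection*{Trees}
The nodes $1,\dots,L$ and a sink $0$ form a tree rooted at $0$. Node $v$ has parent $p(v)$ and set of children $\ch(v)$. Let $T_v$ be the subtree rooted at $v$, and let $\pi_v$ be the path from $v$ to the sink, with $v$ included and $0$ excluded. A node $v\ne0$ that has children is a \emph{relay}.

Node $v$ observes a source $Y_v$ of variance $\sigma_v^2>0$, and the sources are independent. It sends its parent a message $M_v$. This message is a function of $Y_v$ and $(M_c)_{c\in\ch(v)}$, and takes at most $e^{nR_v}$ values. The distortion of the code is
\[
d=\mmse\Big(\sum_{v=1}^L Y_v\,\Big|\,(M_c)_{c\in\ch(0)}\Big).
\]
Weighted sums are covered by rescaling the sources. We put $S_v=\sum_{u\in T_v}\sigma_u^2$.

\subsubsection*{The correlated cascade}
Here $X$ has variance $P>0$ and $Y=bX+N$, where $b\in\mathbb R$ and $N$ is independent of $X$ with variance $\sigma^2>0$. The message $M_1$ is a function of $X$, the message $M_2$ is a function of $(M_1,Y)$, and $M_i$ takes at most $e^{nR_i}$ values. The distortion is $d=\mmse(X+Y|M_2)$.

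In both models, $D(R)$ is the infimum of $d$ over all blocklengths and codes. The \emph{rate region} at distortion $D$ is $\{R:D(R)\le D\}$.

\section{Preliminaries}\label{sec:prelim}
\subsection{Estimate-and-Compress}
If $M$ is a function of an observation $O$, and $V=\E[Z|O]$, then orthogonality gives
\begin{equation}\label{eq:ec}
\mmse(Z|M)=\mmse(Z|O)+\mmse(V|M).
\end{equation}
If $M$ takes at most $e^{nR}$ values, the Shannon lower bound gives
\begin{equation}\label{eq:slb}
\mmse(V|M)\ge(2\pi e)^{-1}e^{2h(V)-2R}.
\end{equation}
On a tree, let $Z_v=\sum_{u\in T_v}Y_u$ and $\widehat Z_v=\E[Z_v|M_v]$. Distinct subtrees are independent, so the estimate of $Z_v$ available at node $v$ is
\[
V_v=Y_v+\sum_{c\in\ch(v)}\widehat Z_c ,
\]
and $\widehat Z_v=\E[V_v|M_v]$. Put $d_v=\|V_v-\widehat Z_v\|^2$. Applying \eqref{eq:ec} at every node yields
\begin{equation}\label{eq:acc}
d=\sum_{v=1}^L d_v,\qquad \|V_v\|^2=S_v-\sum_{u\in T_v\setminus\{v\}}d_u .
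\end{equation}

\subsection{The Distortion of Recompression}
If every $V_v$ were Gaussian and optimally compressed, its variance $W_v$ and its quantization error $\Delta_v$ would satisfy
\begin{equation}\label{eq:rec}
W_v=\sigma_v^2+\sum_{c\in\ch(v)}(W_c-\Delta_c),\qquad \Delta_v=e^{-2R_v}W_v .
\end{equation}
We take \eqref{eq:rec} as the definition of $W_v$ and $\Delta_v$. Let $\lambda_0=1$ and $\lambda_v=\prod_{u\in\pi_v}(1-e^{-2R_u})$. Unrolling \eqref{eq:rec} gives $W_v=S_v-\sum_{u\in T_v\setminus\{v\}}\Delta_u$ and
\begin{equation}\label{eq:drc}
D_{\RC}(R)\triangleq\sum_{v=1}^L\Delta_v=\sum_{v=1}^L\sigma_v^2(1-\lambda_v).
\end{equation}
For the correlated cascade we set
\begin{equation}\label{eq:drc2}
\Delta=\Var(X|Y)e^{-2R_1},\quad W=\Var(X+Y)-\Delta,\quad \theta=We^{-2R_2},\quad
D_{\RC}(R)\triangleq\Delta+\theta .
\end{equation}

\begin{prop}[\cite{CSE,YGK}]\label{prop:ach}
In both models, $D(R)\le D_{\RC}(R)$ for all $R$.
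\end{prop}
\begin{IEEEproof}
We recall the argument. Cover the sphere by caps \cite{Wy67}, and quantize $|V|/\sqrt n$ with a bounded number of levels. This describes any $V$ at rate $R$ with MSE at most $e^{-2R}\|V\|^2+o(1)$, provided $\E|V|^4=O(n^2)$. Each $V_v$ meets this condition, being a conditional mean of $Z_v$. Hence $\|\widehat Z_v\|^2\ge(1-e^{-2R_v})\|V_v\|^2-o(1)$, and induction from the leaves gives \eqref{eq:drc}. In the cascade, Wyner--Ziv coding \cite{Wy78} attains $\mmse(X|M_1,Y)\le\Delta+o(1)$, and the relay compresses $\E[X+Y|M_1,Y]$ as above.
\end{IEEEproof}

\subsection{Relative Entropy along a Brownian Bridge}
For $w>0$ and a random element $C$, the conditional relative entropy of $V$ with respect to $\mathcal N(0,wI)$, per symbol, is
\begin{equation}\label{eq:K}
\K_w(V|C)\triangleq\tfrac12\log(2\pi w)+\frac{\|V\|^2}{2w}-h(V|C)\ \ge\ 0 .
\end{equation}
We write $\K_w(V)$ when $C$ is constant. All vectors are assumed square integrable. We use three known facts.
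\begin{itemize}
\item[(F1)] Let $G\sim\mathcal N(0,I)$ be independent of $(B,C)$, and let $B_\tau=\tau B+\sqrt{\delta\tau(1-\tau)}\,G$. Then \cite{Fol,Leh,Ver}
\[
\int_0^1\frac{\|\E[B|C,B_\tau]-B_\tau\|^2}{(1-\tau)^2}\,d\tau=2\delta\,\K_\delta(B|C).
\]
This is the mismatched estimation formula of \cite{Ver} at signal-to-noise ratio $\tau/(\delta(1-\tau))$.
\item[(F2)] Let $N_{(\cdot)}$ be a standard Wiener process independent of $C$, and let $u_s$ be adapted to $C$ and $N_{(\cdot)}$. Then $\K_r\big(N_r+\int_0^ru_s\,ds\,\big|\,C\big)\le\frac12\int_0^r\|u_s\|^2ds$ \cite{Leh}.
\item[(F3)] Let $B_1,\dots,B_k$ be independent and centered given $C$, and let $\delta=\sum_i\delta_i$. Then $\delta\,\K_\delta(\sum_iB_i|C)\le\sum_i\delta_i\K_{\delta_i}(B_i|C)$. This is the linear form of the entropy power inequality \cite{DCT}.
\end{itemize}
The next lemma drives all our converses. It compares two noises added to the same vector.

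\begin{lem}\label{lem:main}
Let $m$ be a function of $C$, let $\E[B|C]=0$, and let $t,\delta>0$.
\begin{itemize}
\item[(i)] If $t>\delta$, then for every $A$ and every $w>0$,
\[
\K_{w+t-\delta}(m+A)\le\K_w(m+B)+\frac{t\,\K_t(A|C)+\delta\,\K_\delta(B|C)}{t-\delta}.
\]
\item[(ii)] If $t<\delta$, $C$ takes finitely many values, and $A\sim\mathcal N(0,tI)$ is independent of $C$, then
\[
I(C;m+A)\ge I(C;m+B)-\frac{\delta\,\K_\delta(B|C)}{\delta-t}.
\]
\end{itemize}
\end{lem}
\begin{IEEEproof}
The proof is in Appendix~\ref{app:lemma}.
\end{IEEEproof}
In our applications $m$ is a reconstruction, $B$ is its error, and $A$ is the relay's own source. By (i), a source larger than the error hides the structure of the codebook. By (ii), a source smaller than the error leaves the codeword recognizable. The correction terms are \emph{linear} in the relative entropies. A bound with square roots could not give exact optimality.

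\section{The Fundamental Limit at Low Distortion}\label{sec:main}
\subsection{Independent Sources on a Tree}
Define
\[
D_0\triangleq\min_{\text{relays }v}\Big(\frac1{\sigma_v^2}+\frac1{S_v}\Big)^{-1}.
\]
Then $D_0\ge\frac12\min_{\text{relays }v}\sigma_v^2$. If all variances equal $\sigma^2$, then $D_0\ge\frac23\sigma^2$.

\begin{thm}\label{thm:tree}
If $D_{\RC}(R)\le D_0$, then $D(R)=D_{\RC}(R)$. More generally, put
\[
\mu_v=\lambda_{p(v)}\Delta_v,\qquad \delta_v=\sum_{c\in\ch(v)}\Delta_c .
\]
Then $D(R)=D_{\RC}(R)$ whenever every relay $v$ satisfies $\delta_v<\sigma_v^2$ and
\begin{equation}\label{eq:cond}
\sum_{u\in\pi_v}\mu_u\le\lambda_v(\sigma_v^2-\delta_v).
\end{equation}
\end{thm}
\begin{IEEEproof}
By Proposition~\ref{prop:ach}, only the converse is needed. Fix a code, and put
\[
\xi_v=d_v-\Delta_v,\qquad g_v=\K_{W_v}(V_v),\qquad k_v=\K_{\Delta_v}(V_v-\widehat Z_v|M_v).
\]
Thus $g_v$ measures the non-Gaussianity of the estimate at $v$, and $k_v$ that of its quantization error. Both are finite, because $V_v$ has an independent Gaussian component and $M_v$ takes finitely many values.

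\emph{Step 1: The rate constraints.} We have $R_v\ge h(V_v)-h(V_v|M_v)$. Express both entropies through \eqref{eq:K}, and use $R_v=\frac12\log(W_v/\Delta_v)$ and \eqref{eq:acc}. This gives
\begin{equation}\label{eq:node}
2(k_v-g_v)\le\frac{\xi_v}{\Delta_v}+\frac1{W_v}\sum_{u\in T_v\setminus\{v\}}\xi_u .
\end{equation}
Multiply by $\mu_v\ge0$ and sum over $v$. Since $\mu_v/W_v=\lambda_{p(v)}-\lambda_v$, the coefficient of $\xi_u$ telescopes:
\[
\lambda_{p(u)}+\sum_{v\in\pi_u\setminus\{u\}}(\lambda_{p(v)}-\lambda_v)=1 .
\]
Therefore
\begin{equation}\label{eq:sum}
d-D_{\RC}(R)=\sum_u\xi_u\ge2\sum_v\mu_v(k_v-g_v).
\end{equation}

\emph{Step 2: Non-Gaussian estimates require non-Gaussian errors.} At a leaf, $V_v=Y_v$ and $g_v=0$. At a relay, apply Lemma~\ref{lem:main}(i) with the following choices, all sums being over $c\in\ch(v)$:
\[
C=(M_c)_{c\in\ch(v)},\quad m=\sum_c\widehat Z_c,\quad A=Y_v,\quad B=\sum_c(V_c-\widehat Z_c),\quad
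t=\sigma_v^2,\quad\delta=\delta_v,\quad w=\sum_cW_c .
\]
Then $w+t-\delta=W_v$ and $\K_t(A|C)=0$. The pairs $(V_c,M_c)$ are independent. Hence data processing gives $\K_w(m+B)=\K_w(\sum_cV_c)\le\sum_cg_c$, and (F3) gives $\delta\K_\delta(B|C)\le\sum_c\Delta_ck_c$. It follows that
\[
g_v\le\sum_{c\in\ch(v)}\Big(g_c+\frac{\Delta_ck_c}{\sigma_v^2-\delta_v}\Big),
\qquad\text{so}\qquad
g_v\le\sum_{u\in T_v\setminus\{v\}}\frac{\Delta_uk_u}{\sigma_{p(u)}^2-\delta_{p(u)}} .
\]
Exchanging the order of summation and using \eqref{eq:cond} at $p(u)$,
\[
\sum_v\mu_vg_v\le\sum_{u:\,p(u)\ne0}\frac{\Delta_uk_u}{\sigma_{p(u)}^2-\delta_{p(u)}}\sum_{v\in\pi_{p(u)}}\mu_v
\le\sum_u\mu_uk_u .
\]
With \eqref{eq:sum}, this proves $d\ge D_{\RC}(R)$.

\emph{Step 3: The threshold.} Suppose $D_{\RC}\le D_0$, and let $v$ be a relay. We have $\delta_v<D_{\RC}<\sigma_v^2$. Since $\lambda_u\le\lambda_v$ for $u\in T_v$, \eqref{eq:drc} gives $(1-\lambda_v)S_v\le D_{\RC}$. By the definition of $D_0$,
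\[
D_{\RC}\le\sigma_v^2(1-D_{\RC}/S_v)\le\lambda_v\sigma_v^2 .
\]
The sets $\pi_v$ and $\ch(v)$ are disjoint, and $\mu_u\le\Delta_u$. Hence
\[
\sum_{u\in\pi_v}\mu_u\le D_{\RC}-\delta_v\le\lambda_v(\sigma_v^2-\delta_v),
\]
which is \eqref{eq:cond}.
\end{IEEEproof}

\begin{cor}\label{cor:region}
For $0<D<D_0$, the rate region is $\{R:D_{\RC}(R)\le D\}$.
\end{cor}
\begin{IEEEproof}
These rates are achievable by Proposition~\ref{prop:ach}. Suppose $D_{\RC}(R)>D$. The function $D_{\RC}$ is continuous and tends to zero as all rates grow, so there is $R'\ge R$ with $D<D_{\RC}(R')\le D_0$. Then $D(R)\ge D(R')=D_{\RC}(R')>D$.
\end{IEEEproof}

\subsubsection*{A line of sensors}
Take $L$ sources of unit variance on a line, with the same rate $r$ on every link, and let $x=e^{-2r}$. Then
\[
D(R)=\sum_{j=1}^L\big(1-(1-x)^j\big)
\]
whenever this sum is at most $2/3$. For small $x$ it is close to $L(L+1)x/2$, while the cut-set bound gives only $Lx$.

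\subsubsection*{Consensus}
In the consensus problem of \cite{YGK}, every node wants the sum. Each edge carries one message in each direction, computed from the sender's source and the messages of its other neighbors. The messages directed toward a given node form a tree code with that node as sink. One RC code serves all sinks at once, so Theorem~\ref{thm:tree} gives the minimal distortions of all nodes simultaneously, provided each is below its threshold.

\subsection{Correlated Sources in Cascade}
When $b\ne0$, the relay also uses $Y$ to decode $M_1$. Its estimate $Y+\E[X|M_1,Y]$ is then a nonlinear function of $Y$, and need not have any independent Gaussian component. RC is nevertheless optimal at low distortion.

\begin{thm}\label{thm:corr}
Let $b\in\mathbb R$. If
\[
D_{\RC}(R)\le\frac{\sigma^2}{4(1+b^2)},
\]
then $D(R)=D_{\RC}(R)$, with $D_{\RC}$ as in \eqref{eq:drc2}.
\end{thm}
\begin{IEEEproof}
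The proof is in Appendix~\ref{app:corr}.
\end{IEEEproof}
The proof realizes $N$ as a Wiener process and averages the relay's estimator over cleaner versions of $Y$. This average depends on the Wiener path only through an endpoint and an adapted drift, so Lemma~\ref{lem:main} applies to it.

By the argument of Corollary~\ref{cor:region}, the rate region at any $0<D<\sigma^2/(4(1+b^2))$ consists of the pairs that satisfy
\[
\Delta=\Var(X|Y)e^{-2R_1}<D,\qquad R_2\ge\frac12\log\frac{\Var(X+Y)-\Delta}{D-\Delta}.
\]

\section{Forwarding}\label{sec:fw}
We now take the cascade with $b=0$, so that $\Var(X)=P$, $\Var(Y)=\sigma^2$ and $\Delta=Pe^{-2R_1}$. For $R_2\ge R_1$, the relay can forward $M_1$ and describe $Y$ at rate $R_2-R_1$. This attains
\[
D_{\FW}(R)\triangleq\Delta+\theta_{\FW},\qquad\theta_{\FW}=\sigma^2e^{-2(R_2-R_1)}.
\]

\subsection{Distortion Analysis}
\begin{thm}\label{thm:fw}
If $R_2\ge R_1$ and $\Delta\ge\sigma^2+\theta_{\FW}$, then $D(R)=D_{\FW}(R)$. In particular, this holds for all $R_2\ge R_1$ when $\Delta\ge2\sigma^2$.
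\end{thm}
\begin{IEEEproof}
Fix a code. Put $\widehat X=\E[X|M_1]$, $V=\widehat X+Y$, $\xi=\|X-\widehat X\|^2-\Delta$ and $k=\K_\Delta(X-\widehat X|M_1)$. By \eqref{eq:K},
\[
I(M_1;X)=R_1+k-\frac{\xi}{2\Delta}.
\]
This is at most $R_1$, so $0\le k\le\xi/(2\Delta)$. Apply Lemma~\ref{lem:main}(ii) with $C=M_1$, $m=\widehat X$, $A=Y$, $B=X-\widehat X$, $t=\sigma^2$ and $\delta=\Delta$:
\[
I(M_1;V)\ge R_1-\frac{\xi}{2\Delta}-\frac{\sigma^2k}{\Delta-\sigma^2}\ge R_1-\frac{\xi}{2(\Delta-\sigma^2)}.
\]
We have $h(V)=h(Y)+I(M_1;V)$. So \eqref{eq:slb} and $e^{-x}\ge1-x$ give $\mmse(V|M_2)\ge\theta_{\FW}\big(1-\xi/(\Delta-\sigma^2)\big)$. By \eqref{eq:ec},
\[
d-D_{\FW}(R)\ge\xi\Big(1-\frac{\theta_{\FW}}{\Delta-\sigma^2}\Big)\ge0 .
\]
\end{IEEEproof}

\subsection{Where Recompression Stops Being Optimal}
For this cascade, \eqref{eq:cond} reads $\theta\le(1-e^{-2R_2})(\sigma^2-\Delta)$. Both $\theta$ and $\theta_{\FW}$ vanish as $R_2$ grows. Hence, for every $R_1$ with $\Delta\ne\sigma^2$, we know $D(R)$ exactly for all large enough $R_2$. It is attained by RC if $\Delta<\sigma^2$, and by FW if $\Delta>\sigma^2$. The crossover found in \cite{CSE} for these two schemes is therefore a property of the optimal code.

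The same comparison limits the threshold in Theorem~\ref{thm:tree}. For $R_2\ge R_1$,
\[
D_{\RC}(R)-D_{\FW}(R)=(P-\Delta)\Big(1-\frac{\sigma^2}{\Delta}\Big)e^{-2R_2}.
\]
If $P>\sigma^2$, take $\Delta$ just above $\sigma^2$ and $R_2$ large. Then RC is strictly suboptimal at distortions arbitrarily close to $\sigma^2$. So $D_0=\sigma^2(P+\sigma^2)/(P+2\sigma^2)$ cannot be replaced by any number above $\sigma^2$, and $D_0/\sigma^2\to1$ as $P\to\infty$.

\section{Conclusions}\label{sec:concl}
We found the exact DRF for computing a Gaussian sum at low distortion, on any tree with independent sources and on a cascade with any correlation. In this range, nothing is gained by designing one hop's code to suit the next. We also found a range in which forwarding is exactly optimal.

The problem remains open outside these ranges. For two independent sources, the missing rates include a band around $\Delta=\sigma^2$, whose width shrinks to zero as $R_2$ grows, and the rates $R_2<R_1$ that violate \eqref{eq:cond}. We do not know whether time sharing between RC and FW is optimal there. Correlated sources on larger trees, and protocols with interaction, are also not covered.

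\appendices
\section{Proof of Lemma~\ref{lem:main}}\label{app:lemma}
We first record standard properties of Gaussian smoothing. Let $V=V^\circ+\sqrt c\,G$, where $G\sim\mathcal N(0,I)$ is independent of $V^\circ$. Let $f$ be the density of $V$, and let $s=\nabla\log f(V)$. Then
\[
\E[G|V]=-\sqrt c\,s,\qquad\|s\|^2\le1/c,\qquad\langle s,V\rangle=-1,\qquad-\nabla^2\log f\preceq I/c .
\]
For any $V'$ on the same probability space, $h(V')\le-\frac1n\E\log f(V')$. Taylor's formula then gives
\begin{equation}\label{eq:semi}
h(V')\le h(V)-\langle s,V'-V\rangle+\frac{\|V'-V\|^2}{2c}.
\end{equation}

\subsubsection*{The interpolation}
The lemma involves only the laws of $(C,A)$ and $(C,B)$. We may therefore take $A$ and $B$ independent given $C$. We may also assume that the right sides are finite. Let $G_1,G_2$ be standard Gaussian vectors, independent of each other and of $(A,B,C)$. For $\tau\in(0,1)$ put $\ell=\tau(1-\tau)$ and
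\[
B_\tau=\tau B+\sqrt{\delta\ell}\,G_1,\qquad A_\tau=(1-\tau)A+\sqrt{t\ell}\,G_2,\qquad V_\tau=m+A_\tau+B_\tau .
\]
Define
\[
u=\frac{\E[B|C,B_\tau]-B_\tau}{1-\tau},\qquad u'=\frac{\E[A|C,A_\tau]-A_\tau}{\tau},\qquad v=u-u' .
\]
Given $C$, the vectors $u$ and $u'$ are independent, and $\E[u|C]=0$. Hence $\|v\|^2=\|u\|^2+\|u'\|^2$. Apply (F1) to $B$, and to $A$ with time reversed:
\begin{equation}\label{eq:energy}
\frac12\int_0^1\|v\|^2d\tau=\delta\,\K_\delta(B|C)+t\,\K_t(A|C).
\end{equation}
The path $V_\tau$ is continuously differentiable in $L^2$ on $(0,1)$, with
\[
\dot V_\tau=\frac{B-B_\tau}{1-\tau}-\frac{A-A_\tau}{\tau}+\frac{\sqrt\delta\,G_1-\sqrt t\,G_2}{2\sqrt\ell}.
\]
The conditional mean of the first two terms given $(C,A_\tau,B_\tau)$ is $v$. Let $s$ be the score of $V_\tau$. Then $\E[G_1|V_\tau]=-\sqrt{\delta\ell}\,s$ and $\E[G_2|V_\tau]=-\sqrt{t\ell}\,s$, so
\[
\E[\dot V_\tau|V_\tau]=\E[v|V_\tau]+\tfrac12(t-\delta)s .
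\]
The vector $V_\tau$ has an independent Gaussian component of variance $(t+\delta)\ell$. By \eqref{eq:semi}, $h(V_\tau)$ is locally Lipschitz. At each point of differentiability, \eqref{eq:semi} with increments of both signs shows that the derivative is $-\langle s,\dot V_\tau\rangle$. Thus, almost everywhere,
\begin{equation}\label{eq:der}
\frac{d}{d\tau}h(V_\tau)=-\langle v,s\rangle-\frac{t-\delta}2\|s\|^2,\qquad
\frac{d}{d\tau}\|V_\tau\|^2=2\langle v,V_\tau\rangle-(t-\delta).
\end{equation}

\subsubsection*{Proof of (i)}
Let $w_\tau=w+(1-\tau)(t-\delta)$, $\Phi(\tau)=\K_{w_\tau}(V_\tau)$ and $\omega=s+V_\tau/w_\tau$. By \eqref{eq:K}, \eqref{eq:der} and $\langle s,V_\tau\rangle=-1$,
\begin{equation}\label{eq:phi}
\Phi'(\tau)=\frac{t-\delta}2\|\omega\|^2+\langle v,\omega\rangle\ge-\frac{\|v\|^2}{2(t-\delta)} .
\end{equation}
Relative entropy is lower semicontinuous, so $\K_{w+t-\delta}(m+A)\le\liminf_{\tau\to0}\Phi(\tau)$.

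At the other end, let $V'=V_\tau+(1-\tau)(B-A)$. This is $m+B$ plus independent Gaussian noise. By \eqref{eq:semi} with $c=(t+\delta)\ell$,
\[
h(m+B)\le h(V')\le h(V_\tau)+O(\sqrt{1-\tau}).
\]
The second moments converge, so $\limsup_{\tau\to1}\Phi(\tau)\le\K_w(m+B)$. Integrating \eqref{eq:phi} and using \eqref{eq:energy} proves (i).

\subsubsection*{Proof of (ii)}
Let $s_C$ be the score of $V_\tau$ given $C$. Then $\E[s_C|V_\tau]=s$, so $\|s_C\|^2-\|s\|^2=\|s_C-s\|^2$. Formula \eqref{eq:der} also holds given each value of $C$. Subtracting the conditional formula from the unconditional one gives
\[
\frac{d}{d\tau}I(C;V_\tau)=\langle v,s_C-s\rangle-\frac{\delta-t}2\|s_C-s\|^2\le\frac{\|v\|^2}{2(\delta-t)} .
\]
By lower semicontinuity, $I(C;m+B)\le\liminf_{\tau\to1}I(C;V_\tau)$. As $\tau\to0$, \eqref{eq:semi} with $V=m+A$ gives $h(V_\tau)\le h(m+A)+o(1)$. Also $h(V_\tau|C)\ge h(A)+\log(1-\tau)$. Hence $\limsup_{\tau\to0}I(C;V_\tau)\le I(C;m+A)$. Integrating, and using \eqref{eq:energy} with $\K_t(A|C)=0$, proves (ii).

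\section{Proof of Theorem~\ref{thm:corr}}\label{app:corr}
Fix a code. Put $\widehat X=\E[X|M_1,Y]$, $V=\widehat X+Y$ and $\xi=\|X-\widehat X\|^2-\Delta$. By \eqref{eq:ec},
\begin{equation}\label{eq:c0}
d=\Delta+\xi+\mmse(V|M_2),\qquad\|V\|^2=W-\xi .
\end{equation}
We use the constants
\[
\beta=\frac{b^2\Delta}{\sigma^2},\qquad\eta=\frac{b\Delta}{\sigma^2},\qquad
t=\frac{(1+\eta)^2\sigma^2}2,\qquad\delta=(1+\beta)\Delta .
\]
The hypothesis gives $\beta\le\frac14$, $|\eta|\le\frac18$ and $\Delta\le\sigma^2/4$. Hence $t\ge\frac{49}{128}\sigma^2>\frac5{16}\sigma^2\ge\delta$.

\subsubsection*{Step 1: A martingale of estimators}
Realize $N$ as the value at time $\sigma^2$ of a standard Wiener process $N_{(\cdot)}$ independent of $X$. For $\tau\in[0,1]$, define
\[
r_\tau=\sigma^2(1-\tau/2),\qquad \tilde Y_\tau=bX+N_{r_\tau},\qquad \widehat X_\tau=\E[X|M_1,\tilde Y_\tau],
\]
\[
\gamma_\tau=1+b^2\Delta\Big(\frac1{r_\tau}-\frac1{\sigma^2}\Big)=1+\frac{\beta\tau}{2-\tau},\qquad
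U_\tau=\gamma_\tau\widehat X_\tau-\frac{b\Delta}{r_\tau}\tilde Y_\tau .
\]
Then $\tilde Y_0=Y$ and $V=U_0+(1+\eta)Y$.

Let $\mathcal F_\tau$ be generated by $M_1$ and $(\tilde Y_\rho)_{\rho\le\tau}$. The earlier observations are noisier copies of $\tilde Y_\tau$, so $\widehat X_\tau=\E[X|\mathcal F_\tau]$. Therefore
\[
U_\tau=\E\big[(1-\beta)X-b\Delta N_{r_\tau}/r_\tau\,\big|\,\mathcal F_\tau\big].
\]
The process $N_{r_\tau}/r_\tau$ is a martingale in $\tau$ for the larger filtration generated by $X$ and $(N_{r_\rho})_{\rho\le\tau}$. Hence $U_\tau$ is an $\mathcal F_\tau$-martingale. Put $q(\tau)=\|U_\tau-U_0\|^2$. This function is nondecreasing, and $\|U_{\tau'}-U_\tau\|^2=q(\tau')-q(\tau)$ for $\tau<\tau'$.

\subsubsection*{Step 2: The first link}
Let $k_\tau=\K_{\Delta/\gamma_\tau}(X-\widehat X_\tau|M_1,\tilde Y_\tau)$. Since $R_1\ge I(X;M_1|Y)$, we have $h(X|M_1,Y)\ge\frac12\log(2\pi e\Delta)$. By \eqref{eq:K}, $\xi\ge2\Delta k_0$.

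Let $\tau<\tau'$. Given $(M_1,\tilde Y_\tau)$, the vector $\tilde Y_{\tau'}$ is a Gaussian observation of $X$. Its likelihood at $x$ is proportional to
\[
\exp\Big(b\,x\cdot\Big(\frac{\tilde Y_{\tau'}}{r_{\tau'}}-\frac{\tilde Y_\tau}{r_\tau}\Big)
-\frac{b^2}2\Big(\frac1{r_{\tau'}}-\frac1{r_\tau}\Big)|x|^2\Big).
\]
This observation updates the prior $\mathcal N(\widehat X_\tau,\Delta I/\gamma_\tau)$ to the Gaussian law with covariance $\Delta I/\gamma_{\tau'}$ and mean $\widehat X_{\tau'}-(U_{\tau'}-U_\tau)/\gamma_{\tau'}$. By the chain rule, the relative entropy between two priors is at least the mean relative entropy between their posteriors. Hence
\[
k_\tau\ge k_{\tau'}+\frac{q(\tau')-q(\tau)}{2\Delta\gamma_{\tau'}} .
\]
Sum this over a partition of $[0,1]$, use $1/\gamma_\tau\ge1-\beta\tau$, and refine the partition. We obtain
\begin{equation}\label{eq:c1}
\xi\ge2\Delta k_1+\int_0^1(1-\beta\tau)\,dq(\tau).
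\end{equation}

\subsubsection*{Step 3: The second link}
Define the averaged estimator
\[
\bar V=(1+\eta)Y+\int_0^1U_\tau\,d\tau .
\]
By the martingale property, $\E[\bar V|M_1,Y]=V$, and
\[
\epsilon\triangleq\|\bar V-V\|^2=\int_0^1\!\!\int_0^1q(\min\{\tau,\tau'\})\,d\tau\,d\tau'=\int_0^1(1-\tau)^2dq(\tau).
\]
So $\|\bar V\|^2=W-\xi+\epsilon$, and \eqref{eq:ec} gives $\mmse(\bar V|M_2)=\epsilon+\mmse(V|M_2)$. Apply \eqref{eq:slb} to $\bar V$, and express $h(\bar V)$ through \eqref{eq:K}:
\[
\epsilon+\mmse(V|M_2)\ge\theta\exp\Big(-2\K_W(\bar V)-\frac{\xi-\epsilon}W\Big).
\]
With $e^{-x}\ge1-x$ and \eqref{eq:c0}, this yields
\begin{equation}\label{eq:c2}
d-D_{\RC}(R)\ge\Big(1-\frac\theta W\Big)(\xi-\epsilon)-2\theta\,\K_W(\bar V).
\end{equation}
Put $Q=\int_0^1\tau\,dq(\tau)+2\delta k_1\ge0$. We have $1-\beta\tau-(1-\tau)^2\ge(1-\beta)\tau$ and $(1-\beta)\delta\le\Delta$. Therefore \eqref{eq:c1} gives
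\begin{equation}\label{eq:c3}
\xi-\epsilon\ge(1-\beta)Q .
\end{equation}

\subsubsection*{Step 4: The averaged estimator is nearly Gaussian}
Apply Lemma~\ref{lem:main}(i) with
\[
C=(M_1,\tilde Y_1),\qquad m=U_1+(1+\eta)\tilde Y_1,\qquad B=(1+\beta)(X-\widehat X_1),\qquad A=\bar V-m .
\]
Since $\gamma_1=1+\beta$, we have $\K_\delta(B|C)=k_1$. Moreover,
\[
m+B=(1+b)X+(1-\eta)N_{\sigma^2/2}
\]
is Gaussian, with variance $w=(1+b)^2P+(1-\eta)^2\sigma^2/2$. Thus $\K_w(m+B)=0$. Using $\eta^2\sigma^2=\beta\Delta$,
\[
w+t-\delta=(1+b)^2P+\sigma^2-\Delta=W .
\]
Finally,
\[
A=(1+\eta)(Y-\tilde Y_1)+\int_0^1(U_\tau-U_1)\,d\tau .
\]
As $\tau$ runs from $1$ down to $0$, the process $\tilde Y_\tau-\tilde Y_1$ is a Wiener process of duration $\sigma^2/2$, independent of $C$. The vector $U_\tau-U_1$ is a function of $C$ and the current value of this process. So (F2) applies to $A/(1+\eta)$ and gives
\[
2t\,\K_t(A|C)\le\int_0^1\|U_\tau-U_1\|^2d\tau=\int_0^1\tau\,dq(\tau).
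\]
The lemma now yields
\begin{equation}\label{eq:c4}
2\K_W(\bar V)\le\frac Q{t-\delta}.
\end{equation}

\subsubsection*{Step 5: Conclusion}
Let $\alpha=(1-\theta/W)(1-\beta)$. By \eqref{eq:c2}, \eqref{eq:c3} and \eqref{eq:c4},
\[
d-D_{\RC}(R)\ge Q\Big(\alpha-\frac\theta{t-\delta}\Big).
\]
It remains to check that $\theta+\alpha\delta\le\alpha t$. Since $W\ge\sigma^2-\Delta$ and $\Delta+\theta\le\sigma^2$, we have $\theta/W\le D_{\RC}/\sigma^2$. Also $\beta\le b^2D_{\RC}/\sigma^2$. Hence $\alpha\ge1-(1+b^2)D_{\RC}/\sigma^2\ge\frac34$. As $\alpha\delta\le(1-\beta^2)\Delta\le\Delta$,
\[
\theta+\alpha\delta\le D_{\RC}\le\frac{\sigma^2}4<\frac34\cdot\frac{49}{128}\,\sigma^2\le\alpha t .
\]
Thus $d\ge D_{\RC}(R)$, and Proposition~\ref{prop:ach} completes the proof.

\end{document}
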